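# Full embeddings and minimal models in the category of dihomotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher and Goubault embedded homotopy types in their category of dihomotopy types by the globe functor. We compute all morphisms between globes and show that this embedding is not full. We construct another embedding which is full, extends to all idempotent complete (∞,1)-categories, and has a right adjoint. We also classify finite higher dimensional automata in this category by unique minimal models.

## 1. Known results and new results

Gaucher and Goubault [GG] introduced the category glCW of globular CW-complexes. It has two kinds of equivalences: S-homotopy equivalences, and T-homotopy equivalences (morphisms that are homeomorphisms). Inverting the first kind gives $\mathrm{Ho}^S(\mathrm{glCW})$. Inverting both gives the category of dihomotopy types $\mathrm{Ho}(\mathrm{glCW})$.

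Their main theorem [GG, Theorem 5.9] says that the globe functor induces an embedding $\mathrm{Ho}(\mathrm{CW})\to\mathrm{Ho}(\mathrm{glCW})$. Its proof establishes $[A,B]\cong[\mathrm{Glob}A,\mathrm{Glob}B]_S$. It does not examine the morphisms created by inverting T-homotopy equivalences.

The main later results are due to Gaucher.

- S-homotopy theory is equivalent to the homotopy theory of flows [G1, G5].
- T-homotopy equivalences preserve branching and merging homology, and belong to a larger class generated by inclusions of posets [G6]. That class satisfies a Whitehead theorem for homotopy continuous flows [G2].
- Maps generated by order-reflecting inclusions of posets preserve path spaces [G7].
- No zigzag of S- and T-homotopy equivalences joins the segment to the 3-cube [G3].

Little is known about the localized categories themselves; see the introduction of [G6]. To my knowledge the following three theorems are new.

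Write $[C,D]$ for the set of morphisms in the homotopy category $\mathrm{Ho}(\mathrm{Cat}_\infty)$ of small (∞,1)-categories, and $C^\natural$ for the idempotent completion of $C$.

**Theorem A (full embedding).** *There is an adjunction*
$$U:\mathrm{Ho}(\mathrm{Cat}_\infty)\rightleftarrows\mathrm{Ho}(\mathrm{glCW}):K$$
*whose unit is $C\to C^\natural$. Hence*
$$\mathrm{Ho}(\mathrm{glCW})(UC,UD)\cong[C,D^\natural].$$
*So $U$ is faithful, and it embeds the idempotent complete (∞,1)-categories as a full coreflective subcategory. In particular, $\mathrm{Ho}(\mathrm{CW})$ embeds fully faithfully in $\mathrm{Ho}(\mathrm{glCW})$.*

*This remains true after also inverting any class of maps generated by order-reflecting inclusions of posets, in the sense of (F4) below.*

The original functor is not full, and we determine exactly what it misses.

**Theorem B (exact form of the original embedding).** *For nonempty CW-complexes $A,B$,*
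$$\mathrm{Ho}(\mathrm{glCW})(\mathrm{Glob}A,\mathrm{Glob}B)\cong[A,B]\sqcup\bigl(\{1,2,3\}\times\pi_0B\bigr).$$
*The isomorphisms in this set are exactly the globes of homotopy equivalences.*

This also answers [GG, Question 4.14] negatively (Corollary 6).

The third theorem uses terms defined in §7. A complex is *reduced* if none of its states merely subdivides a path, and a *core* is obtained by deleting such states. *Bounded factorization* holds for globes, for loop-free complexes with finitely many states, and for the flows of all precubical sets.

**Theorem C (classification).** *Let $X,Y$ be globular CW-complexes with bounded factorization.*

1. *If both are reduced, they are isomorphic in $\mathrm{Ho}(\mathrm{glCW})$ if and only if they are S-homotopy equivalent.*
2. *If both have finitely many states, the following are equivalent:*
   - *(i) they are isomorphic in $\mathrm{Ho}(\mathrm{glCW})$;*
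   - *(ii) a zigzag of S- and T-homotopy equivalences joins them;*
   - *(iii) their cores are weakly equivalent.*

*Without bounded factorization, (i) does not imply (ii), even for complexes with at most two states.*

## 2. Conventions and quoted results

Spaces are Δ-generated. A *flow* $X$ has a set $X^0$ of states, spaces $X(x,y)$ of paths, and a continuous associative composition of paths, written from left to right. Identities are not required. Adjoining a new isolated identity at every state gives a topological category $X_+$. The flow $GA$ has states $0,1$, with $GA(0,1)=A$ and no other paths.

A *weak equivalence* of flows is bijective on states and a weak homotopy equivalence on each path space.

**(F0)** These are the weak equivalences of a left proper model structure. The fibrations are the maps that are Serre fibrations on path spaces. The generating cofibrations are $GS^{n-1}\to GD^n$, $\emptyset\to\{0\}$ and $\{0,1\}\to\{0\}$. See [G6, §3] and [G4, Theorem 5.6].

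Let $\mathcal H$ be the homotopy category. Every flow $Y$ is fibrant and has a path object $Y^I$, with the same states and with path spaces $Y(x,y)^{[0,1]}$. This has three consequences.

- **(H1)** A morphism of $\mathcal H$ induces a map on states, and maps on path spaces in $\mathrm{Ho}(\mathrm{Top})$ that respect composition.
- **(H2)** For a CW-complex $A$, we have $\mathcal H(GA,Y)=\coprod_{x,y}[A,Y(x,y)]$.
- **(H3)** If $Y\subset Z$ is a full subflow, then $\mathcal H(X,Y)\to\mathcal H(X,Z)$ is injective. Its image consists of the morphisms sending $X^0$ into $Y^0$.

A globular CW-complex $X$ is built from a discrete set $X^0$ by attaching cells $\mathrm{Glob}(D^n)$ in order of dimension. Its *rays* are the paths $s\mapsto(z,s)$ in its cells, with $z\in D^n\setminus S^{n-1}$. The interiors of the rays partition $X\setminus X^0$. An *execution path* is a concatenation of one or more rays, reparametrized by a nondecreasing surjection. Attaching maps and morphisms preserve states and execution paths.

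Thus globular CW-complexes are cellular, hence cofibrant, objects in the model category of multipointed $d$-spaces of [G5], where all objects are fibrant. Execution paths modulo reparametrization form a flow $\mathrm{cat}X$. Its paths are the nonempty composable words of rays. We use the following results.

**(F1)** On cellular objects, cat preserves cell attachments and their transfinite composites, taking $\mathrm{Glob}(D^n)$ to $GD^n$ ([G5], recalled in [G6, §4]).

**(F2)** For cellular $X$, the quotient map from the space of execution paths from $x$ to $y$ onto $\mathrm{cat}X(x,y)$ is a homotopy equivalence [G5].

**(F3)** Applied to cofibrant objects, cat induces an equivalence from the homotopy category of multipointed $d$-spaces to $\mathcal H$ [G5, Theorem 15].

(A note of corrections to the series containing [G5] is cited in arXiv:2609.35353. I have not seen it and rely on the versions cited here. Facts (F1)–(F3) serve only to translate between complexes and flows.)

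Regard a poset as a flow with one path $x\to y$ whenever $x<y$. Let $V$ be the class of retracts of transfinite composites of pushouts of cofibrant replacements $P^{\rm cof}\to Q^{\rm cof}$ of order-reflecting inclusions $P\subset Q$.

**(F4)** A map $f:X\to Y$ in $V$ induces homotopy equivalences $X(x,y)\to Y(fx,fy)$ [G7]. This is used only for the last sentence of Theorem A.

The next statement is essentially Gaucher's. We check it for the conventions of [GG].

**Proposition 1.** *The functor* cat *induces an equivalence $\mathrm{Ho}^S(\mathrm{glCW})\simeq\mathcal H$.*

*Proof.* The cylinder $I^SX$ of [GG, §4.1] is obtained from $X\sqcup X$ by identifying states and attaching cells. Its projection to $X$ is an S-homotopy equivalence. So S-homotopy is the model-categorical homotopy relation, and (F3) gives full faithfulness.

Every flow is weakly equivalent to a *CW flow* $Z=\bigcup Z^n$, meaning one whose cells are attached in order of dimension. To obtain it, realize the standard free simplicial resolution [DK] of the singular semicategory.

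Put $X^0=Z^0$. Suppose we have a globular CW-complex $X^n$ of dimension at most $n$ and a weak equivalence $\mathrm{cat}X^n\to Z^n$. By (F2), each attaching map $S^{n-1}\to Z^n(x,y)$ lifts up to homotopy to a family of execution paths of $X^n$. Attach cells along these lifts to get $X^{n+1}$. By (F1) and the homotopy invariance of homotopy pushouts, the weak equivalence extends to a weak equivalence $\mathrm{cat}X^{n+1}\to Z^{n+1}$. The colimit along these cofibrations is a weak equivalence $\mathrm{cat}X\to Z$. ∎

## 3. T-homotopy is free factorization

Let $\Gamma$ be a family of paths $\gamma_i:u_i\to v_i$ in a flow $Y$, together with integers $n_i\ge1$. Form $Y[\Gamma]$ by freely adjoining, for each $i$, a chain
$$u_i\to p_{i,1}\to\cdots\to p_{i,n_i}\to v_i$$
with composite $\gamma_i$.

Explicitly, put $p_{i,r}^-=u_i$ and $p_{i,r}^+=v_i$, and put $y^\pm=y$ for $y\in Y^0$. Then $Y$ is a full subflow of $Y[\Gamma]$. If $x$ or $y$ is new, then
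$$Y[\Gamma](x,y)=Y_+(x^+,y^-),\tag{1}$$
with one extra isolated point if $x$ precedes $y$ in the same chain.

An element $\xi$ of (1) stands for the word that runs along the chain from $x$ to $x^+$, follows $\xi$, and runs from $y^-$ to $y$. The extra point is the direct segment. To compose, concatenate and replace any complete chain by its $\gamma_i$. This defines a flow with the stated universal property.

Call $Y\subset Y[\Gamma]$ a *one-step refinement*. A *refinement* is a finite composite of these.

**Lemma 2.**

(a) *If $p$ is a new state of $Z=Y[\Gamma]$, there is a path $a:u\to p$, with $u\neq p$, such that composition with $a$ is a homeomorphism $Z_+(w,u)\to Z(w,p)$ for every $w\in Z^0$. The dual statement also holds.*

(b) *Let $Y\subset Z$ be a refinement and $z\in Z^0$. There are $u\in Y^0$ and $c\in Z_+(u,z)$ such that composition with $c$ is a homeomorphism $Y_+(w,u)\to Z_+(w,z)$ for every $w\in Y^0$. The dual statement also holds.*

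(c) *Pushouts of refinements are refinements. The pushout of a weak equivalence along a refinement is a weak equivalence.*

(d) *Let $j:Y\to Y'$ be a refinement and $g\in\mathcal H(Y,Z)$. There are a refinement $j':Z\to Z'$ with the same number of steps and $g'\in\mathcal H(Y',Z')$ such that $g'j=j'g$ is a weak pushout square in $\mathcal H$. Moreover, $g'$ sends new states to new states, and it is invertible if $g$ is.*

(e) *Up to isomorphism under $Y$ in $\mathcal H$, the flow $Y[\Gamma]$ depends only on the $n_i$ and the homotopy classes of the $\gamma_i$.*

A weak pushout satisfies the existence part of the universal property.

*Proof.* For (a), take the edge of the chain ending at $p$ and use (1). For one step, (b) holds with $u=z^-$; now iterate. The pushout of $Y\to Y[\Gamma]$ along $f:Y\to Z$ is $Z\to Z[f\Gamma]$, so (c) also follows from (1).

For (d), write $g=fq^{-1}$, with $q:\tilde Y\to Y$ a trivial fibration and $f:\tilde Y\to Z$ a map of flows. The map $q$ is surjective on paths, and this persists after each step. So $j$ is the pushout along $q$ of a refinement $\tilde Y\to\tilde Y'$, and $\tilde Y'\to Y'$ is a weak equivalence by (c).

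Put $Z'=Z\sqcup_{\tilde Y}\tilde Y'$. This is a homotopy pushout: factor $f$ as a cofibration followed by a weak equivalence, and use left properness and (c). Homotopy pushouts are weak pushouts in $\mathcal H$. The other assertions follow from the construction and (c).

For (e), a family of homotopies is a family of paths in $Y^I$. Apply (c) to the two evaluations $Y^I\to Y$, which agree in $\mathcal H$. ∎

The first half of the next proposition is close to the analysis of "connection maps" in [G6].

**Proposition 3.** *If $t:X\to Y$ is a T-homotopy equivalence, then $\mathrm{cat}(t)$ is isomorphic to a one-step refinement. Conversely, every one-step refinement is isomorphic, as an arrow of $\mathcal H$, to some $\mathrm{cat}(t)$.*

*Proof.* Identify the underlying spaces by $t$, so that $X^0\subset Y^0$. Each ray $r$ of $X$ is a reparametrized concatenation $a_0\cdots a_n$ of rays of $Y$. On $(0,1)$ the ray $r$ is injective and avoids $X^0$. So the reparametrization is a homeomorphism, and the $n$ intermediate states are distinct and new.

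The interiors of the rays of $X$ partition $X\setminus X^0$. Hence every new state and every ray of $Y$ occurs exactly once in these decompositions.

Let $\Gamma$ consist of the pairs $(r,n)$ with $n\ge1$. We get a map
$$\chi:(\mathrm{cat}X)[\Gamma]\to Z:=\mathrm{cat}Y$$
which is bijective on states. A word of rays of $Y$ between old states regroups into a word of rays of $X$. So $X$ and $Y$ have the same execution paths between old states, and $\chi$ is a homeomorphism on those path spaces.

A new state $p$ has exactly one incoming ray $a:u\to p$, and $u\ne p$. All rays of a cell have the same endpoints. So $a$ is an edge, and it is the only cell ending at $p$.

Composition with $a$ gives continuous bijections $Z_+(w,u)\to Z(w,p)$. Retopologize every $Z(w,p)$ by these bijections. Composition remains continuous, so we obtain a flow $Z'$. The characteristic map of every cell is continuous into $Z'$, since the only one affected has domain $D^0$. By (F1), the identity $Z\to Z'$ is continuous. So the bijections are homeomorphisms.

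The same holds for the outgoing ray at $p$. By Lemma 2(a) and induction along the chains, first in the target and then in the source, $\chi$ is a homeomorphism on every path space.

Conversely, consider a one-step refinement. By Proposition 1 and Lemma 2(d), we may assume its source is $\mathrm{cat}X$. A ray in a cell of dimension at least 2 is homotopic to a path in a lower skeleton. By Lemma 2(e), we may therefore assume each $\gamma_i$ lies in the 1-skeleton.

For each $i$, attach a new edge $e_i$ and a 2-cell joining $\gamma_i$ to $e_i$. The result $X_1$ S-deformation retracts onto $X$. By Lemma 2(c,e), we may replace $X$ by $X_1$ and $\gamma_i$ by $e_i$. Declaring $n_i$ interior points of each $e_i$ to be states gives the required T-homotopy equivalence. ∎

By Propositions 1 and 3,
$$\mathrm{Ho}(\mathrm{glCW})\simeq\mathcal D:=\mathcal H[\text{refinements}^{-1}].$$
We work in $\mathcal D$ from now on.

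## 4. The morphisms of $\mathcal D$

The following is a variant of the calculus of fractions [GZ].

**Theorem 4.** *Every morphism in $\mathcal D(X,Y)$ has the form $j^{-1}f$, where $j:Y\to Y'$ is a refinement and $f\in\mathcal H(X,Y')$. Equality of such morphisms is the equivalence relation generated by*
$$(f,j)\sim(hf,j')\tag{2}$$
*for refinements $j':Y\to Y''$ and morphisms $h\in\mathcal H(Y',Y'')$ with $hj=j'$.*

*Proof.* Fix $X$. Let $L(Y)$ be the set of classes of pairs, formed for the moment in a larger universe.

For $g\in\mathcal H(Y,Z)$, put $L(g)(f,j)=(g'f,j')$, using any commutative square $g'j=j'g$ with $j'$ a refinement. Lemma 2(d) provides one such square that maps to every other, so the class is independent of the square. This independence shows that $L(g)$ respects (2) and that $L$ is a functor.

Let $w:Y\to Z$ be a refinement. Then $(f,j)\mapsto(f,jw)$ is inverse to $L(w)$. For one composite, use the square with $g'=\mathrm{id}$. For the other, use (2) with $h=g'$. So $L$ descends to $\mathcal D$.

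We now have natural maps
$$L(Y)\to\mathcal D(X,Y),\quad(f,j)\mapsto j^{-1}f,$$
$$\mathcal D(X,Y)\to L(Y),\quad\phi\mapsto L(\phi)(\mathrm{id},\mathrm{id}).$$
Their composite on $\mathcal D(X,-)$ fixes $\mathrm{id}_X$, so it is the identity by Yoneda's lemma. The other composite sends $(f,j)$ to $L(j)^{-1}(f,\mathrm{id})=(f,j)$. ∎

Each new state of a refinement depends on finitely many chains. By (H3), refinements with at most $|X^0|+\aleph_0$ new states therefore suffice. So $\mathcal D$ is locally small.

**Lemma 5 (strictification).** *For any set of morphisms $\phi_i:X_i\to Y$ in $\mathcal H$, there is an isomorphism $\theta:Y\to Z$ in $\mathcal H$ such that every $\theta\phi_i$ is represented by a map of flows. The same holds in $\mathcal D$ for finite families.*

*Proof.* Coproducts preserve weak equivalences of flows, so in $\mathcal H$ it suffices to treat one morphism $\phi:X\to Y$. Write $\phi=r\,i\,q^{-1}$, where $q:\tilde X\to X$ and $r:Y_1\to Y$ are weak equivalences and $i:\tilde X\to Y_1$ is a cofibration. Put $Z=Y_1\sqcup_{\tilde X}X$. The map $q':Y_1\to Z$ is a weak equivalence by left properness. Take $\theta=q'r^{-1}$.

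In $\mathcal D$, first use Theorem 4 and Lemma 2(c) to find a common denominator. ∎

## 5. Proof of Theorem B

By (F1), $\mathrm{cat}(\mathrm{Glob}B)=GB$. Every refinement $Y$ of $GB$ has the following properties.

- It has no loops, no path into $0$, and no path out of $1$.
- $Y(0,1)=B$, and every other path space has at most one point.
- Every new state $p$ has paths $0\to p\to1$.

These follow inductively from (1). Indeed, if $x$ or $y$ is newly added, then $(x^+,y^-)\ne(0,1)$. If they lie in the same chain, the absence of loops makes the right side of (1) empty.

Label each new state $p$ by the composite $\ell(p)\in B$ of $0\to p\to1$. If there is a path $p\to q$ between new states, then $\ell(p)=\ell(q)$.

By (H2), an element of $\mathcal H(GA,Y)$ is either an element of $[A,B]$, or the constant map to a path of one of three types:
$$0\to p,\qquad p\to q,\qquad p\to1\qquad(p,q\text{ new}).$$
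In the second case, call it *exceptional*, and record its type and the component of $\ell(p)$.

A morphism $h$ as in (2) fixes $0$, $1$, $[A,B]$ and $\pi_0B$. It sends new states to new states, since these are the states with both incoming and outgoing paths. By (H1) it preserves the components of labels. Theorem 4 therefore gives a well-defined map
$$\mathcal D(GA,GB)\to[A,B]\sqcup(\{1,2,3\}\times\pi_0B).$$
It is surjective, as one sees by subdividing one path at two points.

For injectivity, let $\vec I=G(\mathrm{pt})$. Let $\theta_1,\theta_3\in\mathcal D(\vec I,\vec I)$ be given by the first and last edges of $\vec I$ subdivided at one point. Let $\theta_2$ be given by the middle edge of $\vec I$ subdivided at two points.

Consider an exceptional element of type $i$ and label $b$. The chain $0\to p\to1$, or $0\to p\to q\to1$, is a map from the subdivided segment to $Y$ extending $G(b):\vec I\to GB$. So in $\mathcal D$ the element equals
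$$G(b)\circ\theta_i\circ G(A\to\mathrm{pt}).$$
This depends only on $i$ and the component of $b$, which proves injectivity.

Fractions are composed using Lemma 2(d), where new states stay new. So a composite of morphisms between globes with an exceptional factor is exceptional. An isomorphism and its inverse are therefore non-exceptional, and they come from inverse homotopy equivalences. ∎

Question 4.14 of [GG] asks why the functor $\mathrm{Ho}^T(\mathrm{glCW})\to\mathrm{Ho}^{\rm homeo}(\mathrm{glCW})$ is an equivalence. Its source is the localization at T-homotopy equivalences alone, and it sends a zigzag to its underlying continuous map.

**Corollary 6.** *This functor is not faithful.*

*Proof.* Let $e_\pm$ be the two edges of $\mathrm{Glob}(S^0)$. Represent $\theta_1$ by the zigzag with underlying map $s\mapsto s/2$. The morphism $c(s)=\max(0,2s-1)$ of $\vec I$ is S-homotopic to the identity.

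Both zigzags $e_\pm\circ c\circ\theta_1$ have the constant map at the initial state as underlying map. Their images in $\mathrm{Ho}(\mathrm{glCW})$ are $e_\pm\circ\theta_1$, which differ by Theorem B. So they differ in $\mathrm{Ho}^T(\mathrm{glCW})$. ∎

## 6. Proof of Theorem A

We model (∞,1)-categories by topological categories. In the Dwyer–Kan model structure [BM], every object is fibrant, cell complexes are cofibrant, and trivial fibrations are surjective on objects.

We use these standard facts about idempotents [L, §§4.4.5, 5.1.4].

- The natural functor $C\to C^\natural$ is fully faithful, $C^\natural$ is idempotent complete, and each of its objects is a retract of an object of $C$.
- If $k$ is a retract of $x$, the composite $e:x\to k\to x$ underlies a functor of ∞-categories from the monoid $\{1,e\}$ with $e^2=e$. We say that $k$ *splits* $e$. The homotopy class of $e$ determines $k$ up to equivalence.
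- A functor that is fully faithful on a class of objects is fully faithful on their retracts.
- The essential image of a fully faithful functor with idempotent complete source is closed under retracts.

If $e,e'$ are strict idempotents at objects $x,x'$ of a topological category $C$, their splittings $\bar e,\bar e'$ satisfy
$$C^\natural(\bar e,\bar e')\simeq e\,C(x,x')\,e'.\tag{3}$$
Indeed, both sides split the idempotent $\gamma\mapsto e\gamma e'$ in $\mathrm{Ho}(\mathrm{Top})$. For the same reason, (3) is compatible with functors.

### The functor $U$

Let $UC$ be the underlying flow of $C$, in which identities are ordinary paths.

**Lemma 7.** *$U$ sends Dwyer–Kan equivalences to isomorphisms of $\mathcal D$.*

*Proof.* By Ken Brown's lemma it suffices to treat an equivalence $F:C\to D$ that is surjective on objects. Let $D'$ have the objects of $C$, with $D'(x,y)=D(Fx,Fy)$. Then $UC\to UD'$ is a weak equivalence. A section on objects gives a full inclusion $i:D\to D'$ which is a section of $D'\to D$. It remains to show that $Ui$ is invertible.

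For each object $p$ of $D'$ outside $D$, subdivide the path $1_{Fp}$ of $UD$ at one new state, named $p$. This gives a refinement $j:UD\to Z$. By (1), each $Z(x,y)$ is $D(Fx,Fy)$, possibly with a formal identity adjoined.

Composition through a new state inserts only an identity of $D$. So the inclusions define a map of flows $m:UD'\to Z$. Sending formal identities to identities of $D$ defines a map $r:Z\to UD'$. We have
$$rm=\mathrm{id},\qquad m\circ Ui=j,\qquad rj=Ui.$$
Hence $j^{-1}m$ is inverse to $Ui$. ∎

### The functor $K$

Let $K(Y)\subset(Y_+)^\natural$ be the full subcategory of objects that split a loop of $Y$, as opposed to a formal identity. Equivalently, the identity of the object factors up to homotopy through a path of $Y$. The two conditions agree because paths form an ideal in $Y_+$.

The second condition shows that $K(Y)$ is closed under retracts, so it is idempotent complete. We obtain a functor from flows to $\mathrm{Ho}(\mathrm{Cat}_\infty)$ which inverts weak equivalences. It is a homotopical version of the Karoubi envelope of a semigroup, which Costa and Steinberg [CS] used as an invariant of flow equivalence of shifts.

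**Lemma 8.** *$K$ inverts refinements and the maps in $V$.*

*Proof.* Consider a possibly transfinite composite $Y_0\to Y_1\to\cdots\to Y_\lambda$ of maps injective on states. Assume:

1. every map $Y_\alpha(x,y)\to Y_\lambda(x,y)$ is a weak equivalence;
2. every loop $e$ of $Y_{\alpha+1}$ factors in $(Y_{\alpha+1})_+$ as $e_1e_2$ through a state of $Y_\alpha$.

By condition 1, $K(Y_0)\to K(Y_\lambda)$ is fully faithful. Given $k\in K(Y_\lambda)$, choose the least $\alpha$ such that $k$ splits a loop $e$ based at a state of $Y_\alpha$. By condition 1, we may take $e$ in $Y_\alpha$.

The ordinal $\alpha$ is not a nonzero limit. If $\alpha=\beta+1$, factor $e=e_1e_2$ as in condition 2. Then $k$ also splits the loop $e_2ee_1$, based at a state of $Y_\beta$, contradicting minimality. So $\alpha=0$. Thus $k$ comes from $((Y_0)_+)^\natural$ and splits a loop of $Y_0$. Hence $K(Y_0)\simeq K(Y_\lambda)$.

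A one-step refinement satisfies both conditions by (1).

For a transfinite composite of pushouts of maps $P^{\rm cof}\to Q^{\rm cof}$, condition 1 is (F4). A loop in one such pushout is a composite of old paths and paths of $Q^{\rm cof}$. If it avoided all old states, it would give a cycle in the poset $Q\setminus P$. So condition 2 holds. Finally, retracts of isomorphisms are isomorphisms. ∎

Thus $U$ and $K$ are functors between $\mathrm{Ho}(\mathrm{Cat}_\infty)$ and $\mathcal D$.

**Lemma 9.** *The functor $(UC)_+\to C$ induces a natural equivalence $K(UC)\simeq C^\natural$.*

*Proof.* Each identity $1_x$ of $C$ is a strict idempotent loop of $UC$. Let $\bar x\in K(UC)$ split it. The induced functor sends $\bar x$ to $x$, and by (3) it is fully faithful on the objects $\bar x$.

Every path $\gamma=1_x\gamma$ factors through some $\bar x$. So every object of $K(UC)$ is a retract of some $\bar x$, and the functor is fully faithful. Its essential image contains $C$ and is closed under retracts. ∎

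### The adjunction

Let $\eta_C$ be the composite $C\to C^\natural\simeq K(UC)$. We must show that the natural map
$$\Phi:\mathcal D(UC,Y)\to[C,KY],\qquad\phi\mapsto K(\phi)\circ\eta_C,$$
is bijective. We are free to replace $Y$ by an isomorphic object of $\mathcal D$. Naturality of $\eta$ gives
$$\Phi(\phi\circ U\lambda)=\Phi(\phi)\circ\lambda.\tag{4}$$

Let $EY$ be the topological category whose objects are the strict idempotent loops of $Y$, with mapping spaces $e\,Y(x,x')\,e'$. There is an evident map $\varepsilon:UEY\to Y$. Every map of flows $f:UC\to Y$ equals $\varepsilon\circ U\hat f$, where $\hat f:C\to EY$ sends $x$ to $f(1_x)$.

By (3), $\Phi(\varepsilon):EY\to KY$ is fully faithful. It sends $e$ to $\bar e$.

**Step 1.** *There are a topological category $D$ and $\delta\in\mathcal D(UD,Y)$ such that $\Phi(\delta)$ is an equivalence.*

Let $\mathbf 1$ be the flow with one state and one path. Choose a weak equivalence $R\to\mathbf 1$ from a CW flow. Then $R_+$ is a cofibrant model of the monoid $\{1,e\}$.

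Let $k\in KY$ split the loop $e$. The associated coherent idempotent is represented by a functor $R_+\to Y_+$. The path space of $R$ is path connected, so it lands in the component of $e$. We obtain a map of flows $R\to Y$, hence a morphism $\mathbf 1\to Y$ in $\mathcal H$ that picks out the class of $e$.

Do this for one $k$ in each equivalence class, and apply Lemma 5 in $\mathcal H$. After replacing $Y$, every object of $KY$ splits a strict idempotent. Then $\Phi(\varepsilon)$ is essentially surjective. Take $D=EY$ and $\delta=\varepsilon$.

**Step 2.** *The map $[C,D]\to\mathcal D(UC,Y)$, $\lambda\mapsto\delta\circ U\lambda$, is surjective.*

Let $\phi\in\mathcal D(UC,Y)$. By Lemma 5 we may replace $Y$ again, keeping $D$ fixed, so that $\phi$ and $\delta$ are both maps of flows.

By (4), $\Phi(\delta)=\Phi(\varepsilon)\circ\hat\delta$. The left side is an equivalence and $\Phi(\varepsilon)$ is fully faithful. So $\Phi(\varepsilon)$ and $\hat\delta$ are both equivalences. Therefore
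$$\phi=\varepsilon\circ U\hat\phi=\delta\circ U(\hat\delta^{-1}\hat\phi).$$

**Conclusion.** By (4), the surjection of Step 2 followed by $\Phi$ is composition with the equivalence $\Phi(\delta)$. That composite is bijective, so $\Phi$ is bijective. This proves the adjunction.

The map $[C,D]\to[C,D^\natural]$ is always injective, and it is bijective when $D$ is idempotent complete. The ∞-groupoids are idempotent complete and form a full subcategory equivalent to $\mathrm{Ho}(\mathrm{CW})$. This gives the embeddings.

Finally, let $\mathcal D'$ be the localization of $\mathcal D$ at any subclass of $V$. By Lemma 8, $K$ descends to $\mathcal D'$. The counit remains natural with respect to the added inverses, and the triangle identities persist. So the adjunction descends, with the same unit. ∎

## 7. Proof of Theorem C

The following definitions apply to a globular CW-complex through its flow. They are invariant under weak equivalence.

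A state $p$ of a flow $X$ is **removable** if there are paths $a:u\to p$ and $b:p\to v$, with $u,v\ne p$, such that composition gives weak equivalences
$$X_+(w,u)\to X(w,p),\qquad X_+(v,w)\to X(p,w)\tag{5}$$
for every state $w$. The flow is **reduced** if no state is removable. If $X^0$ is finite, a **core** of $X$ is a reduced full subflow obtained by deleting removable states one at a time. These notions are modelled on Stong's beat points and cores of finite spaces [S].

The flow has **bounded factorization** if for each path $\gamma$ there is an $N$ such that $\gamma$ is not homotopic to a composite of more than $N$ paths. Full subflows inherit this property.

The *circle* $\mathbb S$ is the free flow on one loop. Any flow that maps to $\mathbb S$ has bounded factorization. This includes the flow of every precubical set. That flow is glued from cofibrant replacements of the posets $\{0<1\}^n$ [G8], and differences of ranks define a map to $\mathbb S$.

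A flow is *connected* if it is nonempty and any two states are joined by a zigzag of paths.

**Lemma 10 (rigidity).** *Let $X$ be connected and reduced, with bounded factorization, and not weakly equivalent to $\mathbb S$. Let $j:X\to X'$ be a refinement and $f\in\mathcal H(X,X')$. If $j^{-1}f=\mathrm{id}$ in $\mathcal D$, then $f=j$ in $\mathcal H$.*

*Proof.* By Theorem 4, it suffices to show that the property "$f=j$" is preserved in both directions by (2). The forward direction is immediate. For the other, let $j':X\to X''$ be a refinement, and suppose $hj=j'=hf$.

If $f$ sends all states into $X^0$, then $f=jf_0$ by (H3). So $j'f_0=j'$, which gives $f_0=\mathrm{id}$ and $f=j$.

Suppose otherwise. Replace $X'$ by the first stage of the refinement that contains $f(X^0)$, and restrict $h$. Then some $p=f(x)$ is added in the last step.

Choose $a:u\to p$ as in Lemma 2(a). Choose $u_0\in X^0$ and $c\in X''_+(u_0,hu)$ as in Lemma 2(b). Working in $\mathrm{Ho}(\mathrm{Top})$ by (H1), define for $w\in X^0$
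$$\sigma_w:X(w,x)\xrightarrow{f}X'(fw,p)\cong X'_+(fw,u)\xrightarrow{h}X''_+(w,hu)\cong X_+(w,u_0).$$
Let $a_0\in X(u_0,x)$ represent $c\,h(a)$. Let $\rho_w:X_+(w,u_0)\to X(w,x)$ be composition with $a_0$. Since $hf=j'$, we have the following identities of maps in $\mathrm{Ho}(\mathrm{Top})$:
$$\sigma(\xi)\,a_0=\xi,\qquad\sigma(\zeta\xi)=\zeta\,\sigma(\xi).$$

Thus $\rho\sigma=\mathrm{id}$, and $\sigma\rho$ is composition with the class $e=\sigma(a_0)$. This class satisfies $ea_0=a_0$. If $e$ were a path, the equations $a_0=e^na_0$ would contradict bounded factorization. So $e$ is the formal identity, and every $\rho_w$ is a weak equivalence.

Dually, some $b_0:x\to v_0$ satisfies the second half of (5) at $x$. Since $x$ is not removable, $u_0=x$ or $v_0=x$. By symmetry, assume $u_0=x$.

Every class of paths into $x$ then ends in $a_0$. Removing this factor repeatedly must terminate, by bounded factorization. So every such class is a power of $a_0$, and no other state has a path to $x$.

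Now $a_0\simeq b_0\zeta$ for some $\zeta\in X_+(v_0,x)$, so $v_0=x$. Dually, no path leads from $x$ to another state. By connectedness, $X^0=\{x\}$.

The powers of $a_0$ lie in distinct components, again by bounded factorization. Starting from the formal identity, the weak equivalence $\rho_x$ shows inductively that these components are weakly contractible. So $X\simeq\mathbb S$, a contradiction. ∎

**Proof of part 1.** We show that reduced flows $X,Y$ with bounded factorization that are isomorphic in $\mathcal D$ are isomorphic in $\mathcal H$. Proposition 1 then gives the claim.

Sending a flow to the family of its connected components defines a functor to set-indexed families of objects of $\mathcal D$. It inverts weak equivalences and refinements. So we may assume $X$ and $Y$ are connected. If both are weakly equivalent to $\mathbb S$, we are done. Assume $X$ is not.

Let $j_1^{-1}f$ and $j_2^{-1}g$ be inverse isomorphisms, with $f:X\to Y'$ and $g:Y\to X'$. Lemma 2(d) gives $g':Y'\to X''$ and a refinement $j_3:X'\to X''$ with $g'j_1=j_3g$. By Lemma 10,
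$$g'f=j_3j_2.$$
The map $g'$ sends states outside $Y$ to states outside $X'$. So $f$ sends all states into $Y^0$. By (H3), $f=j_1f_0$ and $gf_0=j_2$.

If $Y\not\simeq\mathbb S$, the symmetric argument gives $g=j_2g_0$ and $fg_0=j_1$. Then $f_0$ and $g_0$ are inverse in $\mathcal H$.

If $Y\simeq\mathbb S$, it has one state, so $gf_0=j_2$ already forces $g=j_2g_0$ and $g_0f_0=\mathrm{id}$. Then $f_0g_0$ is an idempotent of $\mathcal H(\mathbb S,\mathbb S)$. This is the multiplicative monoid of positive integers, so $f_0g_0=\mathrm{id}$. ∎

**Proof of part 2.** Let $p$ be removable in a flow $Z$, and let $Z-p$ be the full subflow on the other states. Subdividing $ab$ at one state gives a map $(Z-p)[ab]\to Z$. It is a weak equivalence by (1) and (5). For the pair $(p,p)$, use the composite
$$Z_+(v,u)\to Z(p,u)\to Z(p,p).$$

By Propositions 1 and 3, a zigzag of S- and T-homotopy equivalences therefore joins $X$ to a complex representing any of its cores. This proves (iii)⇒(ii). The implication (ii)⇒(i) is immediate, and (i)⇒(iii) is part 1 applied to the cores. Taking $X=Y$ shows that the core is unique up to weak equivalence. ∎

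**The hypothesis cannot be dropped.** Let $J$ be the category with two objects and exactly one morphism between each ordered pair. By Lemma 7, $UJ\cong\mathbf 1$ in $\mathcal D$.

By Lemma 2(c,d), having refinements that are isomorphic in $\mathcal H$ is an equivalence relation on flows. So a zigzag between complexes representing $UJ$ and $\mathbf 1$ would give such refinements.

The space $\mathbf 1_+(\ast,\ast)$ has two components. By (1) and induction, in a refinement of $\mathbf 1$ every path space other than the original one has at least two components. A refinement of $UJ$, however, has a one-point path space between two distinct states. So no zigzag exists. This completes the proof of Theorem C. ∎

**Example.** An element of a finite poset is removable exactly when it has one lower cover and one upper cover. Thus the segment and the cubes $\{0<1\}^n$ with $n\ge3$ are reduced. By Theorem C they are pairwise non-isomorphic in $\mathrm{Ho}(\mathrm{glCW})$. This strengthens the absence of a zigzag proved in [G3].
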